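# The Single-Pass Space Complexity of Directed Densest Subgraph

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much memory is needed to find an approximate directed densest subgraph in one pass over a stream of edge insertions and deletions. For every ratio $1+\varepsilon\le\alpha\le\sqrt n$ and every bound $K\ge 0$ on the number of deletions, the answer is
$$\tilde\Theta\left(\frac{n}{\alpha^2}+\min\left\{\frac{K}{\alpha^2},\ \frac{n^{3/2}}{\alpha^4}\right\}\right)\text{ bits.}$$
In particular, the best semi-streaming ratio under arbitrary deletions is $\tilde\Theta(n^{1/8})$. It is $1+\varepsilon$ for undirected graphs, and also for directed graphs without deletions. Thus the insertion-only algorithms of Mitrović, Pan, Qaempanah and Raeisi (2025) and of Mitrović and Pan (2026) have no fully dynamic counterpart, whatever the update time.

The lower bound rests on an argument that hides *when* each deleted edge was inserted. It also applies to finding approximate top singular vectors of the adjacency matrix. In contrast, we show that the top singular value can be estimated within $1+\varepsilon$ in $\tilde O(n)$ bits under arbitrary deletions.

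## 1 Introduction

The directed densest subgraph (DS) problem asks for vertex sets $S,T$ that maximize $|E(S,T)|/\sqrt{|S||T|}$. Kannan and Vinay [KV99] introduced it as a combinatorial analogue of the top singular vectors of a link matrix.

For undirected graphs, one pass and $\tilde O(n)$ memory give a $(1+\varepsilon)$-approximation, even when edges are deleted [MTVV15, EHW16]. For directed graphs, the earlier algorithms needed either $O(\log n)$ passes [BKV12] or $\tilde O(n^{3/2})$ memory [EHW16]. Mitrović, Pan, Qaempanah and Raeisi [MPQR25] gave a single-pass semi-streaming $O(\log n)$-approximation, and Mitrović and Pan [MP26] improved the ratio to $1+\varepsilon$.

Both recent algorithms permanently discard edges on the basis of the degrees seen so far, and both handle only insertions. The small-memory fully dynamic algorithm of [BHNT15] is limited to undirected graphs. This leaves a basic question: *Does the gap between directed and undirected DS persist when edges can be deleted?*

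### 1.1 Our contributions

We show that it does, and we determine its size. Table 1 compares our bounds with earlier ones.

| Graphs | Deletions | Approximation | Memory | Reference |
|---|---|---|---|---|
| Undirected | any | $1+\varepsilon$ | $\tilde O(n)$ | [MTVV15, EHW16] |
| Directed | none | $O(\log n)$ | $\tilde O(n)$ | [MPQR25] |
| Directed | none | $1+\varepsilon$ | $\tilde O(n)$ | [MP26] |
| Directed | any | $1+\varepsilon$ | $\tilde O(n^{3/2})$ | [EHW16] |
| Directed | $\le K$ | $\alpha$ | $\tilde\Theta(F)$ | This paper |

*Table 1: Single-pass bounds for finding a densest subgraph. $F$ is defined in Result 1.*

**Result 1 (Theorems 4.2 and 5.3 rephrased).** *Fix $\varepsilon>0$. For all $1+\varepsilon\le\alpha\le\sqrt n$ and $K\ge0$, the randomized single-pass space complexity of finding an $\alpha$-approximate directed DS, in streams with at most $K$ deletions, is $\tilde\Theta(F)$, where*
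$$F=\frac{n}{\alpha^2}+\min\left\{\frac{K}{\alpha^2},\ \frac{n^{3/2}}{\alpha^4}\right\}.$$

For constant $\alpha$ the bound is $\tilde\Theta(n+\min\{K,n^{3/2}\})$. An algorithm must therefore use about as much memory as it takes to store every deletion, until it reaches the bound of [EHW16], which is optimal.

With $\tilde O(n)$ memory and $K\ge n$, the best ratio is $\tilde\Theta(\min\{\sqrt{K/n},\,n^{1/8}\})$. The hard streams are short: their length is $O(\log n)$ times the final number of edges.

**Result 2 (Theorems 5.3 and 6.1 rephrased).** *The lower bound in Result 1 also holds for finding unit vectors $x,y$ with $x^\top Ay\ge\|A\|/\alpha$, where $A$ is the adjacency matrix. However, $\|A\|$ can be estimated within $1+\varepsilon$ in one pass and $\tilde O(n)$ bits under arbitrary deletions.*

Since $\|A\|$ is within $O(\log n)$ of the optimal density, the difficulty lies in naming the vertices of a dense subgraph. For matrices with signed entries, even estimating the norm within a constant requires linear sketches of dimension $\Omega(n^2)$ [LW16].

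## 2 Preliminaries

**Notation.** The final graph $G=(V,E)$ has $n$ vertices, $m\ge1$ edges and no parallel edges. An edge $(u,v)$ has *head* $v$. We write $e(S,T)$ for the number of edges from $S$ to $T$, and $\|A\|$ for the spectral norm. Let $\ell=\lceil\log_2 n\rceil$, $\varepsilon\in(0,1)$ and $\eta=\varepsilon/20$. Tildes hide factors polynomial in $\ell/\varepsilon$, and $n$ is sufficiently large.

**Directed densest subgraph.** Let $\rho(S,T)=e(S,T)/\sqrt{|S||T|}$, and let $(S^*,T^*)$ maximize it. Put $D=\rho(S^*,T^*)$ and $z=\sqrt{|S^*|/|T^*|}$. A pair is *$\alpha$-approximate* if its density is at least $D/\alpha$.

Inside the optimal pair, the average degrees of $S^*$ and $T^*$ are $D/z$ and $Dz$. Every vertex of $S^*$ has at least $D/(2z)$ edges into $T^*$ [MPQR25, proof of Lemma 3.1]. Also, $\rho(S,T)=x^\top Ay$ for the normalized indicator vectors $x,y$, and $D\le\|A\|\le O(\log n)D$ [KV99].

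**Streams.** A stream has $\mathrm{poly}(n)$ updates. Each inserts an absent edge or deletes a present one. At most $K$ updates are deletions, and the algorithm knows $K$.

**Standard tools.** Each of the first three tools uses $\tilde O(s)$ bits. The randomized ones fail with probability $1/\mathrm{poly}(n)$.

- *Sparse recovery* is a linear sketch that returns an integer vector if it has at most $s$ nonzero entries, and otherwise reports failure. A related sketch of polylogarithmic size returns one edge of $G$ [JST11].
- *Count-Min* [CM05] estimates every final in-degree, with an error in $[0,m/s]$.
- *Misra–Gries* [MG82] reads $J$ items using $s$ counters. At all times it underestimates each item's count by an amount in $[0,J/s]$.
- If $X$ is a sum of $k$-wise independent variables in $[0,1]$, with mean $\mu$ and $k\ge4$ even, then [BR94]
$$\Pr[|X-\mu|\ge\lambda]\le 8\big((k\mu+k^2)/\lambda^2\big)^{k/2}.\tag{1}$$

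**Information.** Mutual information is measured in bits. For independent $X_1,\dots,X_r$, the chain rule gives
$$\sum_i I(X_i;M)\le I(X_1,\dots,X_r;M)\le\sum_i I(X_i;M\mid X_{-i}).\tag{2}$$

The Hellinger distance is defined by $h^2(\mu,\nu)=\frac12\sum_\omega(\sqrt{\mu(\omega)}-\sqrt{\nu(\omega)})^2$. It is a metric, its square is jointly convex, and applying the same map to both distributions cannot increase it.

Suppose $X$ is uniform on $B\ge2$ values and $M$ has law $\mu_x$ given $X=x$. For $B=2$ we have [BJKS04]
$$h^2(\mu_0,\mu_1)\le I(X;M).\tag{3}$$
For every $B$,
$$I(X;M)\le O(\log B)\cdot\mathbb E_{x,x'}\,h^2(\mu_x,\mu_{x'}).\tag{4}$$
To see (4), let $\bar\mu$ be the average of the $\mu_x$, so that $\mu_x\le B\bar\mu$. On $[0,B]$ we have $r\ln r-r+1\le O(\log B)(\sqrt r-1)^2$. Hence $\mathrm{KL}(\mu_x\|\bar\mu)\le O(\log B)\,h^2(\mu_x,\bar\mu)$. Now use convexity and average over $x$.

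## 3 The base algorithm

The base algorithm samples tails, heads and edges at separate rates. It may also ignore a head until that head has received about $\theta$ insertions. It returns a pair together with a *score*, which is a lower bound on the pair's density. Scores let us compare runs with different parameters.

> **Algorithm 1.** *Input:* a budget $s$, rates $q_S,q_T,p\le1$ that are powers of two, and an integer $\theta\ge0$.
>
> 1. Draw three mutually independent sets. The sets $U_S,U_T\subseteq V$ have rates $q_S,q_T$ and pairwise independent membership. The set $P\subseteq V\times V$ has rate $p$ and $6\ell s$-wise independent membership.
> 2. If $\theta=0$, all vertices are *active* from the start. Otherwise run Misra–Gries with $s$ counters on the heads of all insertions. A vertex becomes permanently active just after its counter reaches $\theta$. Abort if more than $s$ vertices become active this way.
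> 3. Feed each update to an edge of $P\cap(U_S\times U_T)$ whose head is active into an $s$-sparse recovery sketch.
> 4. At the end, abort if recovery fails. Otherwise let $H$ consist of the edges whose recovered value is $+1$. Return a pair maximizing
> $$\mathrm{score}(S,T)=\frac{e_H(S,T)-\Lambda(|S|+|T|)}{(1+\eta)\,p\sqrt{|S||T|}},$$
> provided its score is positive. Here $\Lambda=12\ell/\eta$ if $p<1$, and $\Lambda=0$ if $p=1$.

The random sets are stored as hash functions, so the algorithm uses $\tilde O(s)$ bits.

Step 4 takes polynomial time. For each $i,j\le s$, replace $\sqrt{|S||T|}$ by its upper bound $(j|S|+i|T|)/(2\sqrt{ij})$, which is exact when $|S|/|T|=i/j$. Each resulting problem is solved by minimum cuts as in [Gol84].

### 3.1 Comparison to prior work

Uniform edge sampling for DS comes from [MTVV15, EHW16]. Dropping the first edges of each vertex is the device of [MP26], and sampling vertices as well as edges is used for star detection in [Kon21]. What we add is an analysis of the dropping rule under deletions, and a choice of rates that is optimal for all $\alpha$ and $K$.

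### 3.2 Analysis of Algorithm 1

Let $\Delta_\theta$ be the sum of all updates made while their head is active, before any sampling. This vector depends only on the stream, $s$ and $\theta$. Let $G_\theta$ consist of its $+1$ entries. Then $G_\theta\subseteq G$ and $G_0=G$. If the run does not abort, then $H=G_\theta\cap P\cap(U_S\times U_T)$.

**Lemma 3.1 (Scores are lower bounds).** *With probability $1-O(n^{-10})$, every pair satisfies $\mathrm{score}(S,T)\le\rho(S,T)$.*

*Proof.* This is immediate for $p=1$, so let $p<1$. Put $r=|S|+|T|$. If $r>s$, the score is negative, since $H$ has at most $s$ edges.

For $r\le s$, apply (1) to the number of edges of $E\cap P$ from $S$ to $T$. Take $\mu=p\,e(S,T)$, $k=6\ell r$ and $\lambda=\eta\mu+2k/\eta=\eta\mu+\Lambda r$. Then $\lambda^2\ge4(k\mu+k^2)$. So $e_H(S,T)\le(1+\eta)\mu+\Lambda r$, except with probability $8n^{-6r}$. There are at most $(2n)^r$ pairs for each $r\ge2$, and a union bound finishes the proof. ∎

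**Lemma 3.2 (Effect of the threshold).** *Suppose $\theta\ge(m+K)/s$. Then Step 2 does not abort, each head has at most $2\theta$ edges in $G\setminus G_\theta$, and*
$$\|\Delta_\theta\|_0\le 3K+2nD^2/\theta .$$

*Proof.* There are at most $m+K\le\theta s$ insertions. An active vertex has received at least $\theta$ of them, so at most $s$ vertices become active.

The counters err by at most $\theta$, so a vertex receives at most $2\theta$ insertions while inactive. Every edge of $G\setminus G_\theta$ was inserted at some time when its head was inactive. This proves the second claim.

Let $v$ have final in-degree $d_v$ and receive $k_v$ deletions. It receives $d_v+k_v$ insertions, and $d_v+2k_v$ updates in total. If $v$ is active and $d_v<\theta/2$, then $d_v\le k_v$. Hence $\|\Delta_\theta\|_0\le3K+f$, where $f=e(V,T)$ and $T=\{v:d_v\ge\theta/2\}$. Finally, $f^2\le D^2n|T|\le 2D^2nf/\theta$. ∎

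## 4 A single-pass algorithm with $\tilde O(F)$ bits

### 4.1 Our approach

If the whole graph is not an $\alpha$-approximation, then $m<nD/\alpha$. Sampling the two sides at rates whose product is about $1/\alpha^2$ loses a factor of about $\alpha$ in density. We sample the larger side more aggressively, which preserves as much as possible of the smaller degree $D/z$. This degree determines how far the edges can then be sampled.

By also running on the reversed graph, we may assume $z\ge1$. Write $\langle x\rangle$ for the smallest power of two that is at least $\min\{1,x\}$. Let $C=10^5$ and $y=\min\{z,\alpha\}$. If $\alpha\le C$, set $q_S=q_T=1$. Otherwise set
$$q_S=\langle C/(\alpha y)\rangle,\qquad q_T=\langle Cy/\alpha\rangle .$$
In both cases set $d=q_TD/z$ and $p=\langle C\ell/(\eta^2d)\rangle$. Since $q_S=O(1/(\alpha y))$ and $q_Sq_T=O(1/\alpha^2)$,
$$p\,q_Sq_T=O\left(\min\left\{\frac1{\alpha^2},\ \frac{\ell z}{\eta^2\alpha yD}\right\}\right).\tag{5}$$

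Call $\theta$ *safe* if $\theta=0$ or $(m+K)/s\le\theta\le\eta Dz$. The final algorithm tries all parameter choices, so it need not know $D$ or $z$.

### 4.2 Analysis

**Lemma 4.1 (A good pair survives).** *Suppose $D>\alpha\ge1+\varepsilon$ and $\theta$ is safe. With probability at least $3/4$, the graph $H=G_\theta\cap P\cap(U_S\times U_T)$ has a pair of score at least $D/\alpha$.*

*Proof.* By Lemma 3.2, $G_\theta$ lacks at most $2\theta|T^*|\le2\eta\,e(S^*,T^*)$ edges of the optimal pair. We first find $S\subseteq U_S$ and $T\subseteq U_T$ with
$$e_{G_\theta}(S,T)\ge d(|S|+|T|)/1288 .\tag{6}$$

If $\alpha\le C$, take $(S^*,T^*)$. It satisfies (6), and its density in $G_\theta$ is at least $(1-2\eta)D$.

Suppose $\alpha>C$. Then $q_Sq_T\ge C/\alpha^2$ and $q_T/q_S\le2z^2$. At most $8\eta|S^*|\le|S^*|/2$ vertices of $S^*$ lose more than $D/(4z)$ edges into $T^*$. So there is a set $S_0$ of at least $|S^*|/2$ vertices, each with at least $D/(4z)$ edges of $G_\theta$ into $T^*$.

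Let $T=T^*\cap U_T$. With probability at least $0.9$, we have $|T|\le10q_T|T^*|$. Let $S_1\subseteq S_0$ contain the vertices with at least $d/8$ edges of $G_\theta$ into $T$. If $q_T=1$, then $S_1=S_0$. Otherwise $y=z$ and $d\ge CD/\alpha\ge C$. By Chebyshev's inequality, each vertex of $S_0$ then lies outside $S_1$ with probability at most $16/C$. Thus $|S_1|\ge|S^*|/4$, except with probability $32/C$.

Let $S=S_1\cap U_S$. Since $|S^*|\ge Dz\ge\alpha y$, we have $q_S|S^*|\ge C$. Chebyshev's inequality gives $|S|\ge q_S|S^*|/8$, except with probability $16/C$.

When these events hold, $|T|/|S|\le80q_T/(q_Sz^2)\le160$. This gives (6), and the density of $(S,T)$ in $G_\theta$ is at least
$$\frac d8\sqrt{\frac{|S|}{|T|}}\ge\frac{D\sqrt{q_Sq_T}}{8\sqrt{80}}\ge\frac{4D}{\alpha}.$$

It remains to sample the edges. Let $\mu=p\,e_{G_\theta}(S,T)$. If $p<1$, then (6) gives $\Lambda(|S|+|T|)\le\eta\mu$ and $\eta^2\mu\ge100$. By Chebyshev's inequality, $e_H(S,T)\ge(1-\eta)\mu$ with probability at least $0.99$. The score is then at least $\frac{1-2\eta}{1+\eta}$ times the density in $G_\theta$, and this also holds if $p=1$. Since $(1-2\eta)^2/(1+\eta)\ge1/(1+\varepsilon)$, the score is at least $D/\alpha$ in both cases. ∎

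**Theorem 4.2.** *For $1+\varepsilon\le\alpha\le\sqrt n$, there is a polynomial-time single-pass algorithm that uses $\tilde O(F)$ bits and outputs an $\alpha$-approximate directed DS with probability at least $1-1/n$.*

*Proof.* Let $s=\lceil cF\ell/\eta^3\rceil$ for a large absolute constant $c$.

**Algorithm description.** Collect the following candidates, both for $G$ and for its reverse, and output the one with the largest score.

1. One edge, with score $1$.
2. The pair $(V,V)$, with score $m/n$.
3. For each $i\le\min\{s,n\}$, the pair $(V,T)$, where $T$ contains the $i$ vertices with the largest Count-Min estimates $\hat d_v$. Its score is $\sum_{v\in T}(\hat d_v-m/s)/\sqrt{ni}$.
4. The outputs of $O(\ell)$ independent runs of Algorithm 1 for each choice of parameters. The rates range over the powers of two in $[1/n,1]$. The threshold $\theta$ ranges over $0$ and the powers of two in $[1,n]$.

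**Algorithm memory.** There are $O(\ell^5)$ runs, each using $\tilde O(s)$ bits.

**Algorithm approximation.** By Lemma 3.1 and the Count-Min guarantee, with high probability no score exceeds the true density. So it suffices to find one candidate with score at least $D/\alpha$. The first two candidates let us assume $D>\alpha$ and $m<nD/\alpha$.

For the rates of Section 4.1, let $N_\theta=pq_Sq_T\|\Delta_\theta\|_0$ be the expected number of nonzero entries in the sketched vector. Suppose $N_\theta\le s/4$ for some safe $\theta$. By Markov's inequality and Lemma 4.1, each run with these parameters then succeeds with constant probability, and we are done. There are four cases.

*Case 1: $z\le\alpha/\eta$.* Then $z/y\le1/\eta$, and (5) gives $N_0=O(\ell n/(\eta^3\alpha^2))$.

In the remaining cases $z>\alpha/\eta$, so $y=\alpha$.

*Case 2: $K\le n^{3/2}/\alpha^2$.* Let $\theta$ be the largest power of two not exceeding $\eta Dz$. Since $\eta Dz>\alpha D>1$, we have $\theta\ge\max\{1,\alpha D/2\}$. Hence $(m+K)/\theta\le2(n+K)/\alpha^2\le s$, and $\theta$ is safe. Lemma 3.2 and (5) give
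$$N_\theta=O\left(\frac K{\alpha^2}+\frac{\ell z}{\eta^2\alpha^2D}\cdot\frac{nD}{\eta z}\right)=O\left(\frac{K}{\alpha^2}+\frac{\ell n}{\eta^3\alpha^2}\right).$$

*Case 3: $K>n^{3/2}/\alpha^2$ and $|S^*|\le4n/\alpha^2$.* Then $z\le2\sqrt n/\alpha$, and (5) gives
$$N_0=O\left(\frac{\ell nz}{\eta^2\alpha^3}\right)=O\left(\frac{\ell n^{3/2}}{\eta^2\alpha^4}\right).$$

*Case 4: $|S^*|>4n/\alpha^2$.* Here we use the third type of candidate. We have $|T^*|\le n/z^2\le s$ and $m/s\le\alpha D/2\le Dz/2$. So the candidate with $i=|T^*|$ has score at least
$$\frac{Dz}{2}\sqrt{\frac{|T^*|}{n}}=\frac D2\sqrt{\frac{|S^*|}{n}}\ge\frac D\alpha .\qquad∎$$

## 5 A matching lower bound

We prove the lower bound for an easier task: *output unit vectors $x,y$ with $x^\top Ay\ge D/\alpha$.* An $\alpha$-approximate DS solves this task. So do $\alpha$-approximate top singular vectors, because $\|A\|\ge D$.

### 5.1 Our approach

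The final graph consists of one large star and a background of low density. Edges arrive in $O(\log n)$ phases. Each phase inserts twice as many edges per center as the previous one, at a random half of the previous centers. The background comes from the first phase and the star from the last. All other edges are deleted.

The deletions reveal which edges were inserted, but not when. A small memory barely depends on the order of a typical pair of edges from consecutive phases. Exchanging such a pair shows that if the memory barely depends on an edge of one phase, then it barely depends on an edge of the next. The background is too large to remember, which starts an induction that ends at the star.

The closest earlier lower bounds are Konrad's for star detection [Kon21]. He uses nested sets of centers for insertion-only streams, and a two-party argument for unrestricted deletions. Parameterizing graph streams by $K$ follows [KKD25], and the use of Hellinger distance follows [BJKS04]. The exchange argument is the new ingredient, and it yields a bound linear in $K$.

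**Parameters.** Assume $K\ge n\ell$ and $1\le\alpha\le n^{1/4}/\ell$. There are $N=\lfloor n/2\rfloor$ *leaves* and $t$ other vertices called *centers*, where $t$ is the power of two in $(n/4,n/2]$. Let $B=\lceil25\alpha^2\rceil$. Choose $a$ and then $w$ as the largest powers of two satisfying
$$(B+1)a\le N,\qquad w\le\min\left\{\frac K{n\ell},\ \frac{\sqrt a}{24\alpha}\right\}.$$
Then $a=\Theta(n/\alpha^2)$, $\sqrt a/\alpha=\Omega(\ell^2)$ and $w\ge1$. Put $L=\log_2(a/w)$, so that $2\le L\le\ell$, and put
$$Q=2tw=\Omega\big(\min\{K/\ell,\ n^{3/2}/\alpha^2\}\big).\tag{7}$$

**Slots.** Each center has $N$ *slots*. Some of them form $w$ complete binary trees with levels $0,\dots,L$, so that level $L$ has $a$ slots. The others, at least $(B-1)a$ of them, are *spare*.

An *assignment* $\pi$ maps the slots of each center bijectively to the leaves. Slot $c$ of center $v$ then represents the edge $(\pi(c),v)$. If $\tau$ permutes slots within centers, then $\pi\tau$ is again an assignment. We write $(c\ u)$ for the transposition of two slots.

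**Insertions.** Draw a uniform assignment. Let $R_1$ be the set of all centers, and let $R_{j+1}$ be a uniformly random half of $R_j$. Note that $|R_L|=Q/a\ge1$.

A slot at level $j\ge1$ is *used* if its center lies in $R_j$. For $j=1,\dots,L$, phase $j$ inserts the edges of the $Q$ used slots at level $j$, in a fixed order of slots. Roots and spare slots are never inserted.

**Links.** Every tree slot independently chooses a pointer uniformly from $\{\text{up},\text{left},\text{right}\}$. A used slot and its parent form a *link* if they point at each other. Links are pairwise disjoint. Let $P_j$ be the set of links whose child is at level at most $j$.

**Deletions.** Choose a uniform center $v^*\in R_L$. Let $Z$ be the set of its level-$L$ slots that are in no link. Each parent is linked to at most one child, so $|Z|\ge a/2$.

The edges of $Z$ form the *star*. The edges of level-$1$ slots that are linked to their parents form the *background*. Delete all other inserted edges, in lexicographic order of edges. There are at most $LQ\le\ell nw\le K$ deletions.

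### 5.2 Analysis

**Lemma 5.1 (Guessing is hard).** *Let $x$ be a fixed unit vector. Choose one uniform coordinate independently from each of at most $a$ disjoint groups of size $B$, and let $W$ be the chosen set. Then for $\lambda\ge 0$,*
$$\Pr\Big[\sum_{u\in W}|x_u|\ge\sqrt{a/B}+\lambda\Big]\le e^{-2\lambda^2}.$$

*Proof.* By Cauchy–Schwarz, the mean is at most $\sqrt{aB}/B$. The squared ranges of the summands add up to at most $1$. Apply Hoeffding's inequality. ∎

Fix a deterministic algorithm with $s$ bits of memory. Let $M_j$ be its state after phase $j$, with $M_0$ constant. Fix $R_1,\dots,R_L$ for now.

Let $P$ be a set of disjoint slot pairs, each within one center. Define $\mu_j(\pi,P)$ as the law of $M_j$ when we start from $\pi$ and swap each pair of $P$ independently with probability $1/2$. For a permutation $\tau$ of slots within centers, define
$$d_j(\tau,P)=\Big(\mathbb E_\pi\,h^2\big(\mu_j(\pi,P),\ \mu_j(\pi\tau,P)\big)\Big)^{1/2},$$
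where $\pi$ is uniform. This quantity depends on the sets $R_i$ only for $i\le j$, and $d_0=0$. We need four properties.

**(a)** $d_j(\tau\tau',P)\le d_j(\tau,P)+d_j(\tau',P)$.

This follows from the triangle inequalities for $h$ and for $L^2$, since $\pi\tau$ is uniform.

**(b)** If $P\subseteq P'$ and $\tau$ fixes every slot in $P'$, then $d_j(\tau,P')\le d_j(\tau,P)$.

Indeed, $\mu_j(\pi,P')=\mathbb E_\sigma\,\mu_j(\pi\sigma,P)$, where $\sigma$ randomly swaps the pairs of $P'\setminus P$. Since $\sigma$ commutes with $\tau$, joint convexity applies.

**(c)** If neither $\tau$ nor $P$ involves a slot at level $j$, then $d_j(\tau,P)\le d_{j-1}(\tau,P)$.

Given $\pi$, phase $j$ applies the same fixed map to the memory in both experiments.

**(d)** $\sum_{e\in P}d_j(e,P\setminus\{e\})^2\le s$, where a pair $e$ is read as a transposition.

Let $b_e$ indicate whether $e$ is swapped. By (3), the term for $e$ is at most $I(b_e;M_j\mid\pi)$. By (2), these quantities sum to at most $s$.

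Write $P-c$ for $P$ without the pair containing $c$, if there is one. Write $c^\circ$ for a spare slot of the same center as $c$. Swapping two spare slots does not change the stream, so the choice of $c^\circ$ does not matter below. Set $\delta_0=0$, and for $j\ge1$ set
$$\delta_j^2=\mathbb E\ d_j\big((c\ c^\circ),\,P_j-c\big)^2 .$$
The expectation is over the sets $R_i$, the pointers, and a uniform used slot $c$ at level $j$. Thus $\delta_j$ measures how much the memory changes when one edge of phase $j$ is replaced by an edge that is never inserted.

**Lemma 5.2 (Exchange).** *For $1\le j\le L$, we have $\delta_j\le\delta_{j-1}+6\sqrt{s/Q}$.*

*Proof.* Let $u$ be the parent of $c$, and put $P'=P_j-c-u$. We have $(c\ c^\circ)=(c\ u)(u\ c^\circ)(c\ u)$. By (b) and then (a),
$$d_j\big((c\ c^\circ),P_j-c\big)\le 2\,d_j\big((c\ u),P'\big)+d_j\big((u\ c^\circ),P'\big).\tag{8}$$

Consider the last term. Since $P_{j-1}-u\subseteq P'$, properties (b) and (c) bound it by $d_{j-1}((u\ c^\circ),P_{j-1}-u)$. For $j=1$ this is zero. For $j\ge2$, condition on $R_1,\dots,R_{j-1}$ and the pointers. Because $R_j$ is a uniform half of $R_{j-1}$, the slot $u$ is uniform among the used slots at level $j-1$. So the root mean square of the last term is at most $\delta_{j-1}$.

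For the other term, fix the sets $R_i$ and the slot $c$. The set $P'$ does not depend on the pointers of $c$ and $u$. These pointers create the link $\{c,u\}$ with probability $1/9$, and in that event $P'=P_j\setminus\{\{c,u\}\}$. Averaging over the $Q$ choices of $c$ and using (d), we get
$$\mathbb E\,d_j\big((c\ u),P'\big)^2=\frac9Q\ \mathbb E\sum_{e\in P_j\setminus P_{j-1}}d_j(e,P_j\setminus\{e\})^2\le\frac{9s}Q .$$
Taking root mean squares in (8) proves the lemma. ∎

**Theorem 5.3.** *Let $1\le\alpha\le\sqrt n$ and $K\ge0$. Suppose that on every stream with at most $K$ deletions, a single-pass algorithm outputs unit vectors with $x^\top Ay\ge D/\alpha$ with probability at least $2/3$. Then it uses $\Omega(F/\log^4n)$ bits.*

*Proof.* For each input distribution below, fix the random bits so that the resulting deterministic algorithm succeeds with probability at least $2/3$. Let $s$ be its memory.

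**The term $n/\alpha^2$.** We may assume that $n/\alpha^2$ exceeds a large constant. Put $B'=\lceil4\alpha\rceil$ and $a'=\lfloor n/(2B')\rfloor$. Choose one uniform vertex from each of $2a'$ disjoint groups of size $B'$. Let $S$ contain the first $a'$ chosen vertices and $T$ the others, and insert $S\times T$. Then $D=a'$.

Success requires $\sum_{u\in S}|x_u|$ or $\sum_{v\in T}|y_v|$ to be at least $\sqrt{a'/\alpha}$. By Lemma 5.1, a fixed output succeeds with probability at most $2e^{-a'/(2\alpha)}$. There are at most $2^s$ possible outputs, so $s=\Omega(a'/\alpha)=\Omega(n/\alpha^2)$.

If $K<n\ell$ or $\alpha>n^{1/4}/\ell$, then $F=O(\ell^2n/\alpha^2)$ and we are done. Otherwise use the distribution of Section 5.1.

**Hiding the star.** For each level-$L$ slot $c$, fix a group $\Gamma_c$ consisting of $c$ and $B-1$ spare slots of the same center. Choose these groups to be disjoint.

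After drawing the sets $R_i$, the pointers and $v^*$, generate the assignment in three steps.

1. Draw a uniform assignment $\pi$.
2. For each $c\in Z$, draw $X_c\in\Gamma_c$ uniformly and swap $c$ with $X_c$.
3. Swap each link of $P_L$ independently with probability $1/2$.

The result is again a uniform assignment, independent of the earlier choices. The leaves of the star are the vertices $\pi(X_c)$ for $c\in Z$. Let $X=(X_c)_{c\in Z}$. Let $Y$ consist of the sets $R_i$, the pointers, $v^*$ and $\pi$.

Each swap exchanges either two slots whose edges are both deleted, or two slots neither of whose edges is deleted. Therefore $Y$ determines the list of deletions, and the output is a function of $(M_L,Y)$.

**The memory says little about the star.** Fix the sets $R_i$, the pointers and $v^*$, and take $c\in Z$. Note that $P_L=P_L-c$. After the swaps specified by $X_{-c}$, the assignment $\pi$ is still uniform. Apply (4), and use the triangle inequality through the choice $X_c=c$. This gives
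$$I(X_c;M_L\mid\pi,X_{-c})\le O(\log B)\cdot d_L\big((c\ c^\circ),P_L-c\big)^2 .$$

Sum over $c\in Z$ using (2), and enlarge the sum on the right to all $a$ level-$L$ slots of $v^*$. Now average over the fixed choices. Since $v^*$ is uniform in $R_L$, Lemma 5.2 yields
$$I(X;M_L\mid Y)\le O(\log B)\,a\,\delta_L^2=O(a\ell^3s/Q).\tag{9}$$

**A correct output says much about the star.** Let $r=\sqrt a/(4\alpha)$, so that $r\ge\max\{6w,2\ell\}$. Each center has at most $w$ background edges. Given the pointers, the background degree of a leaf is a sum of independent indicators with total mean at most $tw/N\le w$. By a Chernoff bound, it reaches $r$ with probability at most $2^{-r}\le n^{-2}$.

So with probability at least $1-1/n$, all background degrees are at most $r$, and the background has spectral norm at most $r$. The star shows that $D\ge\sqrt{a/2}$. Hence, with probability at least $1/2$, the output satisfies
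$$\sum_{c\in Z}|x_{\pi(X_c)}|\ \ge\ \frac{\sqrt{a/2}}{\alpha}-r\ \ge\ \sqrt{\frac aB}+\frac{\sqrt a}{4\alpha}.$$

If $X$ and $M_L$ were independent given $Y$, Lemma 5.1 would bound the probability of this event by $e^{-a/(8\alpha^2)}$. The data processing inequality, applied to the indicator of the event, gives
$$I(X;M_L\mid Y)\ge\frac a{16\alpha^2}-1=\Omega(a/\alpha^2).$$

Comparing with (9), we obtain $s=\Omega(Q/(\alpha^2\ell^3))$. Together with (7) and the bound $\Omega(n/\alpha^2)$, this proves the theorem. ∎

## 6 Estimating the spectral norm in one pass

The norm of a single uniform sample of $\tilde O(n)$ edges is a poor estimate, because rescaling a sampled star inflates its norm. We instead run power iteration with a fresh sample at each step.

Products of independent sketches were used for Schatten norms in [LNW14], and independent samples were used to suppress degree fluctuations in [BCN23]. Here, nonnegativity gives a guarantee for every graph.

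**Theorem 6.1.** *There is a single-pass algorithm that, under arbitrary deletions, uses $\tilde O(n)$ bits and estimates $\|A\|$ within a factor $1+\varepsilon$ with probability at least $1-1/n$. In particular, it estimates $D$ within a factor $O(\log n)$.*

*Proof.* Let $\sigma=\|A\|$, and note that $\sigma\ge m/n$. Choose an even $k=O(\ell/\varepsilon)$ with $(20n)^{1/k}\le1+\varepsilon$.

**Algorithm description.** For each power of two $p\in[1/n,1]$, take $k$ mutually independent edge samples of rate $p$, each pairwise independent. Store them together in a sparse recovery sketch of capacity $4000k^2n$. This uses $\tilde O(n)$ bits.

At the end, select $p=\langle100kn/m\rangle$. The expected total sample size is at most $200k^2n$, so the samples fit with probability at least $0.95$. Let $A_i$ be the adjacency matrix of sample $i$, divided by $p$. Output $W^{1/k}$, where
$$W=\mathbf 1^\top A_1A_2^\top A_3A_4^\top\cdots A_{k-1}A_k^\top\mathbf 1 .$$

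**Algorithm approximation.** We have $\mathbb EW=\mathbf 1^\top(AA^\top)^{k/2}\mathbf 1\le n\sigma^k$. So $W\le20n\sigma^k$ with probability at least $0.95$.

For the other direction, let $x\ge0$ be a unit top eigenvector of $AA^\top$. Define $W_0$ like $W$, with $x$ in place of $\mathbf 1$. Then $W\ge W_0$ and $\mathbb EW_0=\sigma^k$. Writing $\mathbf e_u$ for the standard basis vectors, pairwise independence gives
$$\mathbb E[A_i\otimes A_i]=A\otimes A+\Big(\frac1p-1\Big)\sum_{u,v}A_{uv}\,(\mathbf e_u\otimes \mathbf e_u)(\mathbf e_v\otimes \mathbf e_v)^\top .$$

The last sum is a copy of $A$ padded with zeros, so its norm is $\sigma$. Either $p=1$ or $p\ge100k/\sigma$. In both cases $\|\mathbb E[A_i\otimes A_i]\|\le\sigma^2(1+\frac1{100k})$. Since the $k$ samples are independent,
$$\mathbb EW_0^2\le\sigma^{2k}\Big(1+\frac1{100k}\Big)^k\le1.011\,\sigma^{2k}.$$
By Chebyshev's inequality, $W_0\ge\sigma^k/2$ with probability at least $0.95$.

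Thus the output is within a factor $1+\varepsilon$ of $\sigma$ with probability at least $0.8$. Take the median of $O(\ell)$ independent repetitions. ∎

## 7 Conclusion and future work

We determined the randomized single-pass space complexity of directed DS for every ratio between $1+\varepsilon$ and $\sqrt n$ and every number of deletions. A semi-streaming $(1+\varepsilon)$-approximation, as in the undirected case, is possible exactly when the number of deletions is $\tilde O(n)$.

Our bounds are tight only up to factors polynomial in $\log n$ and $1/\varepsilon$, and we have not optimized the update time. We also do not address the questions about massively parallel computation raised in [MPQR25].

Two further questions seem natural. First, what is the trade-off between $\alpha$, $K$ and memory for deterministic algorithms? Second, for which other problems does the exchange argument give lower bounds on streams that are only slightly longer than the final graph?
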